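\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{\backslash #1}}

\begin{document}
\title{The Exact Range of Density Functionals under General Convexity Conditions, with Optimal Bounds for Distributed Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the supremum and infimum of $I_\phi(f)=\int_{\R^n}\phi(f(x))dx$ over all densities $f$ with a given maximum for which $\psi^{-1}(f)$ is convex. Han obtained these values under a single-zero condition and an integrability condition on $(\phi,\psi)$. We remove both conditions by showing that one explicit one-parameter family is extremal for every $\phi$. We then consider the gap between the exact common information $G$ and the dual total correlation $I_D$ of $n$ continuous random variables. For log-concave densities, the worst-case gap is $n\log n+O(n)$, where the previous bound was of order $n^2$. For $\beta$-concave densities it is $n\log\frac{n\beta}{\beta-1}+O(n)$ for every $\beta>1$, and infinite for $\beta\le1$. Finally, every quasi-concave density satisfies $G\le I_D+n\log(I_D+n)+O(n)$, and the logarithmic term is optimal.
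\end{abstract}

\section{Introduction}
Our starting point is the inequality of Bobkov and Madiman \cite{BM11}: a log-concave density $f$ on $\R^n$ with supremum $M$ has differential entropy
\begin{align}\label{eq.BM}
\log(1/M)\le h(f)\le\log(1/M)+n,
\end{align}
where all logarithms are natural. Han \cite{Han20} extended \eqref{eq.BM} to functionals $\int\phi(f)$ of densities $f=\psi(g)$ with $g$ convex. His theorem requires a certain linear combination of $\phi\circ\psi$ and $\psi$ to have at most one zero, and without this requirement its conclusion can fail. He applied it to extend a bound of Li and El Gamal \cite{LE17} on distributed simulation from log-concave to $\beta$-concave densities. This paper sharpens both the theorem and the application.
\begin{itemize}
\item We find the best upper and lower bounds on $\int\phi(f)$ with no condition on zeros, on the smoothness of $\phi$, or on the rate of decay of $\psi$. The extremal densities form a one-parameter family that does not depend on $\phi$.
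\item For every $\psi$, we determine the worst-case gap between exact common information and dual total correlation to within $O(n)$. This replaces the gaps of order $n^2$ in \cite{LE17,Han20} by the optimal $n\log n+O(n)$, and the range $\beta>n$ by the optimal range $\beta>1$. We also prove a tight bound that assumes only quasi-concavity.
\end{itemize}

Sharp inequalities for entropies and for the information content are known for log-concave \cite{BM11,FMW16} and $\beta$-concave \cite{FLM20} densities. Like \cite{BM12,Han20}, we reduce to one variable by applying the Brunn--Minkowski inequality to level sets. We then use an explicit mixture representation, which is in the spirit of the extreme point method of \cite{FG04}. In distributed simulation, the rate for long blocks of a Gaussian source is studied in \cite{YT18,Yu26}, and approximate decompositions into product measures under small dual total correlation are studied in \cite{Austin18}. For exact one-shot simulation of general log-concave and $\beta$-concave vectors, the bounds of \cite{LE17,Han20} are the best that we know of. Our schemes build on the dyadic decomposition of \cite{LE17}.

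Section \ref{sec.range} gives the exact range of the functionals, with examples. Section \ref{sec.sim} treats distributed simulation. We write $|A|$ for the volume of a set in its ambient space. All constants implied by $O(\cdot)$ are absolute.

\section{Exact Functional Range under Convexity Conditions}\label{sec.range}
We first state the bounds and their tightness, then evaluate them in several cases, and finally give the proofs.

\subsection{General Theorem}
Let $\psi:(a,\infty)\to(0,\infty)$, with $a\ge-\infty$, be continuous and strictly decreasing to $\psi(\infty)=0$. Following \cite{Han20}, a density is \emph{$\psi$-convex} if $f=\psi\circ g$ for some convex $g:\R^n\to(a,\infty]$. Log-concave densities correspond to $\psi(u)=e^{-u}$, and $\beta$-concave densities to $\psi(u)=u^{-\beta}$ with $\beta>0$.

Fix $M=\psi(b)$, and let $\mathcal F$ be the class of $\psi$-convex densities on $\R^n$ with supremum $M$. Let $\phi:[0,M]\to\R$ be a Borel function, bounded on compact subsets of $(0,M]$, with $\phi(0)=0$. We say that
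$$I_\phi(f)\triangleq\int_{\R^n}\phi(f(x))dx$$
exists if the positive or the negative part of the integrand is integrable. For $0<t<\infty$, put
\begin{align*}
N_\phi(t)\triangleq\int_0^tu^{n-1}\phi(\psi(b+u))du,\qquad
N(t)\triangleq\int_0^tu^{n-1}\psi(b+u)du,\qquad
R_\phi(t)\triangleq\frac{N_\phi(t)}{N(t)},
\end{align*}
and let $R_\phi(0)\triangleq\phi(M)/M$. If $N(\infty)<\infty$ and $N_\phi(\infty)$ exists, the same ratio defines $R_\phi(\infty)=\lim_{t\to\infty}R_\phi(t)$.

\begin{theorem}\label{thm.main}
For every $f\in\mathcal F$ there is a probability measure $\nu$ on $[0,\infty]$ such that
$$I_\phi(f)=\int R_\phi(t)\,\nu(dt)$$
simultaneously for all $\phi$ for which $I_\phi(f)$ exists. In particular,
$$\inf_{0\le t<\infty}R_\phi(t)\le I_\phi(f)\le\sup_{0\le t<\infty}R_\phi(t).$$
\end{theorem}

The next theorem shows that these bounds are always tight, and that every intermediate value of $t$ is needed.

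\begin{theorem}\label{thm.tight}
For each $t\in[0,\infty)$ there is $f_t\in\mathcal F$ with $I_\phi(f_t)=R_\phi(t)$ for all $\phi$. Moreover, each $t\in(0,\infty)$ is the unique maximizer of $R_\phi$ for some continuous $\phi$.
\end{theorem}

\begin{corollary}\label{cor.range}
Over all $f\in\mathcal F$ for which $I_\phi(f)$ exists,
$$\sup_fI_\phi(f)=\sup_{0\le t<\infty}R_\phi(t),\qquad\inf_fI_\phi(f)=\inf_{0\le t<\infty}R_\phi(t).$$
\end{corollary}

To compare with \cite{Han20}, let $\eta(u)=\phi(\psi(b+u))-A\psi(b+u)$. By Corollary \ref{cor.range}, $I_\phi\le A$ holds on $\mathcal F$ \emph{if and only if}
\begin{align}\label{eq.iff}
\eta(0)\le0\quad\text{and}\quad\int_0^tu^{n-1}\eta(u)du\le0\ \text{ for all }0<t<\infty.
\end{align}
Theorem 1 of \cite{Han20} assumes that $\phi$ is absolutely continuous, that $\eta(0)\le0$, that $\int_0^\infty u^{n-1}\eta(u)du$ converges and is nonpositive, and that $\eta$ has at most one zero. Then $\eta$ changes sign at most once, from negative to positive, so \eqref{eq.iff} holds.

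\subsection{Examples}
\begin{example}[Monotone ratio]
If $\phi(x)/x$ is monotone, then $R_\phi(t)$ is a running weighted average of a monotone function. Its extremes are therefore at $t=0$ and $t\to\infty$. This covers the differential entropy, R\'enyi entropy and truncation functionals of \cite{Han20}. For instance, for $\beta$-concave densities with any real $\beta>n$, and $0<\tau<M$,
$$\sup_{f\in\mathcal F}\int\min\{f,\tau\}=\PP\big(\mathsf{Beta}(\beta-n,n+1)\le(\tau/M)^{1/\beta}\big).$$
Indeed, the density with $t=\infty$ has $|\{f>z\}|$ proportional to $((M/z)^{1/\beta}-1)^n$. It remains to integrate over $0<z<\tau$ and substitute $z=Mp^\beta$.
\end{example}

\begin{example}[An interior extremizer]
Consider log-concave densities with $n=M=1$, and let $\phi(x)=x^2-x^3$. With $q=e^{-t}$ we have $R_\phi(t)=(1+q-2q^2)/6$, so the sharp inequality is
$$0\le\int(f^2-f^3)\le\frac3{16}.$$
The maximum is attained at $t=\log4$. The two-endpoint formula of \cite[Corollary 1]{Han20}, used without its single-zero condition, would give the false upper bound $1/6$.
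\end{example}

\begin{example}[Anti-concentration of the density value]
Let $0<t_1<t_2<\infty$ and $\phi(x)=x\one\{\psi(b+t_2)\le x<\psi(b+t_1)\}$. Then $R_\phi$ vanishes up to $t_1$, increases up to $t_2$, and decreases afterwards. Hence $X\sim f\in\mathcal F$ satisfies the sharp bound
$$\PP\big(\psi(b+t_2)\le f(X)<\psi(b+t_1)\big)\le1-\frac{N(t_1)}{N(t_2)}.$$
This includes $\beta$-concave densities with $\beta\le n$, for which $N(\infty)=\infty$.
\end{example}

\subsection{Proof of Theorem \ref{thm.main}}
Write $f=\psi\circ g$, so that $\inf g=b$. For $u\ge0$ let $V(u)=|\{g\le b+u\}|$, which is finite because $f$ is integrable. The function $r=V^{1/n}$ is nondecreasing and right-continuous, and it is concave by the Brunn--Minkowski inequality. Hence the image under $g-b$ of Lebesgue measure on $\{g<\infty\}$ is
$$V(0)\delta_0+u^{n-1}q(u)du,\qquad q(u)=n\left(\frac{r(u)}u\right)^{n-1}r'_+(u).$$
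Since $r$ is concave and nonnegative, both $r(u)/u$ and the right derivative $r'_+(u)$ are nonincreasing. Thus $q$ is nonnegative, nonincreasing and right-continuous, and $q(u)=w((u,\infty])$ for a measure $w$ on $(0,\infty]$. For $\phi\ge0$, Tonelli's theorem gives
\begin{align}\label{eq.mix}
I_\phi(f)=V(0)\phi(M)+\int_{(0,\infty]}N_\phi(t)\,w(dt).
\end{align}
Taking $\phi(x)=x$ shows that $\nu=MV(0)\delta_0+N(t)w(dt)$ is a probability measure. It also shows that $w(\{\infty\})=0$ unless $N(\infty)<\infty$. Now \eqref{eq.mix} is the claimed identity for $\phi\ge0$. The general case follows by taking positive and negative parts. \qed

\subsection{Proof of Theorem \ref{thm.tight}}
Let $f_0$ be uniform on a cube of volume $1/M$. For $t>0$, choose a norm whose unit ball has volume $1/(nN(t))$, and set
$$f_t(x)=\psi(b+\|x\|)\one\{\|x\|\le t\}.$$
Polar integration shows that $f_t\in\mathcal F$ and $I_\phi(f_t)=R_\phi(t)$.

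For the second claim, take a smooth function $R\ge0$ with compact support in $(0,\infty)$ and with unique maximizer $t$. The formula $\phi(\psi(b+u))=u^{1-n}(NR)'(u)$ defines a continuous $\phi$ that vanishes near $0$ and $M$, and it satisfies $R_\phi=R$. \qed

\section{Application in Distributed Simulation}\label{sec.sim}
The bounds of \cite{LE17,Han20} apply inequalities such as \eqref{eq.BM} once for each coordinate, and each application loses $\Theta(n)$. In this section we work with the level sets directly, and lose only a constant per coordinate.

\subsection{Background}
Suppose that $n\ge2$ users must produce the coordinates of $X\sim P$, one coordinate each, from private randomness and a shared variable $W$. The exact common information \cite{KLE14} and Wyner's common information \cite{Wyner75} are
$$G(P)\triangleq\inf H(W),\qquad C(P)\triangleq\inf I(X;W).$$
Both infima are over $W$ (discrete, in the first case) given which $X_1,\dots,X_n$ are independent. Computing either quantity is NP-hard \cite{BV26}, so one compares them with the dual total correlation
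$$I_D(P)\triangleq h(X)-\sum_{i=1}^nh(X_i|X_\no{i})=\sum_{i=1}^nh(X_\no{i})-(n-1)h(X),$$
where $X_\no{i}$ omits the $i$-th coordinate. Throughout, we consider only $P$ for which the integrals defining $h(X)$ and $h(X_\no{i})$ converge absolutely, so that this formula makes sense.

We have $0\le I_D\le C\le G$; see \cite{LE17}. Li and El Gamal \cite{LE17} proved $G\le I_D+n^2+9n\log n$ for log-concave densities. Han \cite{Han20} proved $G\le I_D+2n^2+20n\log n$ for $\beta$-concave densities with integer $\beta\ge2n$, and noted that the gap stays bounded for each $\beta>n$.

\subsection{Main Results}
Let $\Delta_n(\psi)$ be the supremum of $G(P)-I_D(P)$ over $\psi$-convex densities on $\R^n$. It is governed by a one-dimensional constant. For a density $\rho$ on $\R$, let $(S,Z)$ be uniform on $\{(s,z):0<z<\rho(s)\}$, and put
$$\kappa(\rho)\triangleq I(S;Z),\qquad\kappa_\psi\triangleq\sup\{\kappa(\rho):\rho\text{ is a $\psi$-convex density on }\R\}.$$
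Thus $\kappa(\rho)$ is the excess of the differential entropy over the layered entropy of \cite{HL22}.

\begin{theorem}\label{thm.gap}
For every $\psi$ and every $n\ge2$,
$$n\log n+n\kappa_\psi-2\log n-2\le\Delta_n(\psi)\le n\log(16n)+n\kappa_\psi+\log n+6.$$
In particular, $\Delta_n(\psi)$ is finite if and only if $\kappa_\psi$ is finite.
\end{theorem}

\begin{corollary}\label{cor.beta}
Let $\gamma$ be Euler's constant. For log-concave densities, $\kappa_\psi=\gamma$ and $\Delta_n(\psi)=n\log n+O(n)$. For $\beta$-concave densities with $\beta>1$,
$$\kappa_\psi=\gamma+\frac{\Gamma'(\beta)}{\Gamma(\beta)}-\log(\beta-1),\qquad\Delta_n(\psi)=n\log\frac{n\beta}{\beta-1}+O(n).$$
For $0<\beta\le1$, $\Delta_n(\psi)=\infty$ for every $n\ge2$.
\end{corollary}

Even when the gap is unbounded, it grows only logarithmically in $I_D$, as the gap in the strong functional representation lemma \cite{LE18} does in the mutual information. For this it suffices that the density be quasi-concave, meaning that all its superlevel sets are convex.

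\begin{theorem}\label{thm.quasi}
Every $P$ with a quasi-concave density on $\R^n$ satisfies
$$G(P)\le I_D(P)+n\log(I_D(P)+n)+O(n).$$
Conversely, for every $t\ge n$ there is a $1$-concave density with $I_D(P)\le t$ and $G(P)\ge I_D(P)+n\log t-O(n)$.
\end{theorem}

\begin{remark}
We prove the lower bounds for $C(P)$, so all three statements also hold for Wyner's common information. We do not determine the best constants in the $O(n)$ terms.
\end{remark}

\subsection{Auxiliary Lemmas}
The first lemma is a form of the classical comparison between distributions with increasing failure rate and the exponential distribution \cite{BP75}. Its constants do not depend on the dimension.

\begin{lemma}\label{lem.concave}
Let $u>0$ be concave on a bounded open convex set, let $\av{\cdot}$ denote the average over this set, and suppose that $\av u=1$. Then $\av{u^2}\le2$ and $\av{\log u}\ge-\gamma$. Moreover, $\av{u\one_A}\le p(1+\log(1/p))$ whenever $\av{\one_A}\le p\le1$.
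\end{lemma}
\begin{proof}
By Brunn--Minkowski, $F(s)=\av{\one\{u>s\}}$ is log-concave, and $F(0)=1$. So $F(s)-e^{-s}$ is nonnegative on an initial interval of $[0,\infty)$ and nonpositive afterwards. Its integral is zero, whence $\av{(u-s)_+}\le e^{-s}$ for all $s\ge0$. Thus $u$ is dominated in convex order by a standard exponential variable, which gives the first two bounds. For the third, use $\av{u\one_A}\le sp+e^{-s}$ with $s=\log(1/p)$.
\end{proof}

Let $K\subset\R^n$ be nonempty, bounded, open and convex. Let $\Pi_iK$ be its projection along the $i$-th axis, and put $\lambda_i(K)=|K|/|\Pi_iK|$. Let $\ell_i(x)$ be the length of the chord of $K$ through $x$ in direction $i$. It is a concave function of $x_\no{i}\in\Pi_iK$ with average $\lambda_i$. If $X$ is uniform on $K$, then $X_\no{i}$ has density $\ell_i/|K|$. Hence $\E[1/\ell_i(X)]=1/\lambda_i$, and Lemma \ref{lem.concave} and Jensen's inequality give
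\begin{align}\label{eq.chord}
\lambda_i\le\exp\E\log\ell_i(X)\le\E\ell_i(X)=\frac1{|K|}\int_{\Pi_iK}\ell_i^2\le2\lambda_i.
\end{align}

The next lemma is a variant of the dyadic decomposition and erosion estimate of \cite{LE17}. Given side lengths $s_1,\dots,s_n$, the cells of depth $k\ge0$ are the boxes $\prod_i2^{-k}s_i[j_i,j_i+1)$ with $j\in\mathbb Z^n$.

\begin{lemma}\label{lem.dyadic}
Let $X$ be uniform on $K$, and let $s_i\le\lambda_i(K)/(2n)$ for all $i$. Let $B$ be the cell of least depth such that $X\in B\subset K$, and let $T$ be its depth. Then $X$ is uniform on $B$ given $B$, and $\E T\le2$.
\end{lemma}
\begin{proof}
The grids are nested, so all points of a selected cell select that same cell. This proves the first claim. Fix $k$, and define the convex sets $K^0=K$ and
$$K^i=\{x:x+2^{-k}[-s_i,s_i]e_i\subset K^{i-1}\},\qquad i=1,\dots,n.$$
Step $i$ removes volume at most $2^{1-k}s_i|\Pi_iK|\le2^{-k}|K|/n$, and $T\le k$ on $K^n$. Hence $\PP(T>k)\le2^{-k}$. Sum over $k\ge0$.
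\end{proof}

\begin{lemma}\label{lem.entropy}
A nonnegative integer-valued random variable $R$ satisfies
$$H(R)\le1+\log(1+\E R),\qquad H(R)\le5+4\log(1+\E R^{1/4}).$$
If $(A_j)_{j\in\mathbb Z}$ are increasing sets, $J$ is integer-valued and $Y\in A_J$ almost surely, then
$$H(J|Y)\le1+\log\Big(1+\sum_{t\ge1}\PP(Y\in A_{J-t})\Big).$$
\end{lemma}
\begin{proof}
The first bound follows by comparison with the geometric law. For the second, let $\mu=1+\E R^{1/4}$ and apply Gibbs' inequality with the weights $e^{-r^{1/4}/\mu}$, whose sum over $r\ge0$ is at most $1+24\mu^4$. For the third, apply the first to $R=J-\inf\{j:Y\in A_j\}$.
\end{proof}

Both upper bounds use the following setup. Let $X$ have a quasi-concave density $f$. After changing $f$ on a null set, the convex sets $K_z=\{f>z\}$, $z>0$, are open. They have finite volume, so they are bounded. We consider only levels $z$ with $K_z\ne\emptyset$. Let $Z$ be uniform on $(0,f(X))$ given $X$. Then $Z$ has density $|K_z|$, and $X$ is uniform on $K_Z$ given $Z$. From now on, $\ell_i$ denotes the chord length of $K_Z$ through $X$.

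The logarithms of $|K_Z|$, $\ell_i$, $\lambda_i(K_Z)$ and $|\Pi_iK_Z|$ are all integrable. Indeed, $\log Z$ is integrable because $\log f(X)$ is. Since $|K_Z|\le1/Z$,
$$\big|\log|K_Z|\big|\le|\log Z|+2\log(1+Z)+\frac1{(1+Z)^2|K_Z|},$$
and the last term has mean at most $1$. The same estimate for the conditional density of $X_i$ given $X_\no{i}$ handles $\log\ell_i$. The remaining two cases follow from \eqref{eq.chord}.

\subsection{Proof of the Upper Bound in Theorem \ref{thm.gap}}
Given $X_\no{i}$, the pair $(X_i,Z)$ is uniform under the graph of the restriction of $f$ to a line. A dilation of the line turns this restriction into a $\psi$-convex density and preserves mutual information. Hence $I(X_i;Z|X_\no{i})\le\kappa_\psi$. Since $h(X_i|X_\no{i},Z)=\E\log\ell_i$, we obtain
\begin{align}\label{eq.layered}
h(X)-\sum_i\E\log\ell_i=I_D(P)+\sum_iI(X_i;Z|X_\no{i})\le I_D(P)+n\kappa_\psi.
\end{align}

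We use one grid for all level sets of nearly equal volume. Define
$$J=\lfloor n\log|K_Z|\rfloor,\qquad A_j=\bigcup\{K_z:n\log|K_z|<j+1\},\qquad s_i=\frac{e^{J/n}}{2n|\Pi_iA_J|}.$$
The level sets are nested, so $A_j$ is convex and $|A_j|\le e^{(j+1)/n}$. Since $K_Z\subset A_J$, we have $s_i\le\lambda_i(K_Z)/(2n)$. Also, \eqref{eq.chord} applied to $A_J$ gives
\begin{align}\label{eq.side}
\E[\ell_i|Z]\le\frac{2|A_J|^2}{|K_Z|\,|\Pi_iA_J|}\le4ne^{2/n}s_i.
\end{align}

Apply Lemma \ref{lem.dyadic} to $K_Z$ and let $W=(J,T,B)$, which is discrete. Given $W$, the vector $X$ is uniform on the box $B$, so its coordinates are independent. As $B$ is determined by $(X,J,T)$,
$$H(W)=I(X;W)+H(W|X)\le h(X)-\E\log|B|+H(J|X)+H(T).$$
By \eqref{eq.side} and $\E T\le2$,
$$-\E\log|B|\le-\sum_i\E\log\ell_i+n\log(16n)+2.$$
Next, $\PP(X\in A_{J-t}|Z)\le e^{(1-t)/n}$, and these numbers sum over $t\ge1$ to at most $n+1$. Lemma \ref{lem.entropy} therefore gives $H(J|X)\le1+\log(2n)$ and $H(T)\le1+\log3$. Combining these bounds with \eqref{eq.layered} and $4+\log6<6$ completes the proof. \qed

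\subsection{Proof of the Lower Bounds and of Corollary \ref{cor.beta}}
Call a density $\rho$ \emph{simple} if it is bounded, nonincreasing on some bounded interval $(0,c]$, and zero elsewhere. Given $Z$, the variable $S$ is then uniform on an interval starting at $0$. So $h(S|Z)=\E\log S+1$, and
\begin{align}\label{eq.kappa}
\kappa(\rho)=h(S)-\E\log S-1=h(\log S)-1.
\end{align}

The supremum defining $\kappa_\psi$ may be restricted to simple densities. First, $\kappa(\rho)=I(\rho(S);Z)$ is unchanged by decreasing rearrangement onto $(0,\infty)$. This rearrangement preserves $\psi$-convexity, because the length of $\{g\le u\}$ is concave in $u$ where the set is nonempty. Next, truncate the region under the graph in height and width, and dilate it horizontally to have unit area. The result is simple and $\psi$-convex. As the truncation is removed, the uniform laws on the truncated regions converge in total variation, and mutual information is lower semicontinuous.

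\begin{lemma}\label{lem.sum}
Let $Y_1,\dots,Y_n$ be independent bounded variables with finite differential entropies, such that $\sum_iY_i\ge0$ almost surely. Then
$$\sum_ih(Y_i)\le n\,\E\log\sum_iY_i-\log(n-2)!+2\log\pi.$$
\end{lemma}
\begin{proof}
The essential infima of the $Y_i$ have a nonnegative sum. Subtracting them preserves the left side and cannot increase the right side, so we may assume $Y_i\ge0$. Gibbs' inequality with the weight $y^{-1/2}$ on a bounded interval shows that $\log Y_i$ is integrable.

Put $U=Y_1$ and $V=\sum_{i\ge2}Y_i$. We use the weights from Schur's proof of Hilbert's inequality. For fixed $V$ and fixed $U$, respectively,
$$y\mapsto\frac{\sqrt{V/y}}{\pi(y+V)}\qquad\text{and}\qquad y\mapsto\frac{(n-2)!\sqrt{U/\|y\|_1}}{\pi\|y\|_1^{n-2}(\|y\|_1+U)}$$
are probability densities on $\R_+$ and on $\R_+^{n-1}$. Independence and Gibbs' inequality give
\begin{align*}
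h(Y_1)&\le\log\pi+\E\log(U+V)+\tfrac12\E\log(U/V),\\
\sum_{i\ge2}h(Y_i)&\le\log\frac{\pi}{(n-2)!}+(n-2)\E\log V+\E\log(U+V)+\tfrac12\E\log(V/U).
\end{align*}
Add these inequalities and use $V\le U+V$.
\end{proof}

\emph{The construction.} Let $S$ have a simple $\psi$-convex density $\rho$ on $(0,c]$. Let $X_1,\dots,X_{n-1}$ be uniform on $[0,L]$, independent of each other and of $S$, and set $X_n=S-\sum_{i<n}X_i$. The density of $X$ is $L^{1-n}\rho(\sum_ix_i)$ on a convex set. A dilation removes the factor $L^{1-n}$ and makes it $\psi$-convex, without changing $I_D$, $C$ or $G$.

We have $h(X)=h(S)+(n-1)\log L$ and $h(X_\no{n})=(n-1)\log L$. For $i<n$,
$$h(X_\no{i})=(n-2)\log L+h(S-X_i)\le(n-2)\log L+\log(L+c).$$
Therefore
\begin{align}\label{eq.IDex}
I_D(P)\le(n-1)\big(\log(L+c)-h(S)\big).
\end{align}
Suppose that $W$ makes the coordinates independent and $I(X;W)<\infty$. Then Lemma \ref{lem.sum} applies to almost every conditional law, so
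$$h(X|W)\le n\,\E\log S-\log(n-2)!+2\log\pi.$$
Together with \eqref{eq.IDex}, this gives
\begin{align}\label{eq.lower}
C(P)-I_D(P)\ge n\,h(\log S)+\log(n-2)!-2\log\pi-(n-1)\log(1+c/L).
\end{align}

\emph{Lower bound in Theorem \ref{thm.gap}.} Let $L\to\infty$ in \eqref{eq.lower}, and take the supremum over $\rho$ using \eqref{eq.kappa}. The claim follows from $\log(n-2)!\ge n\log n-n+1-2\log n$.

\emph{Lower bound in Theorem \ref{thm.quasi}.} For $r\ge0$, consider the $1$-concave density
$$\rho_r(s)=\frac{\min\{e^r,1/s\}}{r+1},\qquad0<s\le1.$$
The densities of $S$ and $\log S$ are at most $e^r$ and $1/(r+1)$, respectively. Hence $h(S)\ge-r$ and $h(\log S)\ge\log(r+1)$. Take $L=1$ and $r=t/n-1$. Then \eqref{eq.IDex} gives $I_D\le t$, and \eqref{eq.lower} gives $C-I_D\ge n\log t-O(n)$.

\emph{Proof of Corollary \ref{cor.beta}.} If $\beta\le1$, every $\rho_r$ is $\beta$-concave, so $\kappa_\psi=\infty$. Now let $\beta>1$, and let $S$ have a simple $\beta$-concave density. By the Borell--Brascamp--Lieb inequality \cite{Borell75,BL76}, integrating out one variable of a $\beta$-concave function gives a $(\beta-1)$-concave function. Hence
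$$Q(s)=\PP(S>s)^{-1/(\beta-1)}-1$$
is convex on the support of $S$. Since $Q(0)=0$, we have $sQ'(s)\ge Q(s)$, and so
$$h(\log Q(S))=h(\log S)+\E\log\frac{SQ'(S)}{Q(S)}\ge h(\log S).$$
The variable $Q(S)$ has density $(\beta-1)(1+s)^{-\beta}$. This density is itself $\beta$-concave and satisfies \eqref{eq.kappa}, so it attains $\kappa_\psi$. Its entropy is $\frac\beta{\beta-1}-\log(\beta-1)$ and its logarithmic mean is $-\gamma-\Gamma'(\beta-1)/\Gamma(\beta-1)$. These give the stated value of $\kappa_\psi$.

In the log-concave case, the same argument with $Q(s)=-\log\PP(S>s)$ shows that the exponential density is extremal, and $\kappa_\psi=\gamma$. The estimates of $\Delta_n(\psi)$ follow from Theorem \ref{thm.gap} and $|\Gamma'(\beta)/\Gamma(\beta)-\log\beta|\le1$. \qed

\subsection{Proof of the Upper Bound in Theorem \ref{thm.quasi}}
For a general quasi-concave density, revealing the volume of $K_Z$ can be too expensive. This happens when the level sets keep growing in one coordinate direction only. We therefore choose one direction $\iota$, depending on $Z$, and do not reveal the side of the cell in that direction. We first need two geometric facts.

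\begin{lemma}\label{lem.geom}
The following hold for nonempty bounded open convex sets in $\R^n$.
\begin{enumerate}
\item[(a)] If $K\subset K'$ and $|K'|=e^t|K|$, then $\log(|\Pi_iK'|/|\Pi_iK|)\le t+\sqrt{2t}$.
\item[(b)] For $k\ne i$ there is a functional $\mu_{ik}$, nondecreasing under inclusion, such that
$$\tfrac12\lambda_k(K)\le\mu_{ik}(K)/|\Pi_iK|\le13\lambda_k(K).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Denote the left side by $\delta$. Apply Lemma \ref{lem.concave} to the normalized chord length of $K'$, with $A=\Pi_iK$. This gives $e^{-t}\le e^{-\delta}(1+\delta)$, that is, $\delta-\log(1+\delta)\le t$. The function $\delta-\log(1+\delta)$ is strictly increasing. At $\delta=t+\sqrt{2t}$ it is at least $t$, because $e^{\sqrt{2t}}\ge1+\sqrt{2t}+t$.

(b) In this proof, chord lengths refer to $K$, and averages are over $\Pi_iK$. Put
$$u(y)=\sup\{\ell_k(x):x\in K,\ x_\no{i}=y\},\qquad\mu_{ik}(K)=\int_{\Pi_iK}u.$$
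Then $u$ is concave and $\mu_{ik}$ is nondecreasing under inclusion. Let $w=\av{u\ell_i}/\av{\ell_i}$. The average of a nonnegative concave function over an interval is at least half its supremum. So the mean of $\ell_k$ over $K$ lies between $w/2$ and $w$, and \eqref{eq.chord} yields $\lambda_k\le w\le4\lambda_k$.

By the Cauchy--Schwarz inequality and Lemma \ref{lem.concave}, $w\le2\av u$. By $\av{u\ell_i}\ge\exp(\av{\log u}+\av{\log\ell_i})$ and the same lemma, $w\ge e^{-2\gamma}\av u$. The claim follows since $4e^{2\gamma}<13$.
\end{proof}

Define the following functions of the level $z$:
$$v=\log|K_z|,\qquad v_i=\log|\Pi_iK_z|,\qquad J=\lfloor v\rfloor,\qquad J_i=\lfloor v_i\rfloor,\qquad D=\sum_iv_i-(n-1)v.$$
The Loomis--Whitney inequality \cite{LW49} states that $D\ge0$. Further define
$$R_i(z)=\sup\{J(z')-J(z):J_i(z')=J_i(z)\}\in\{0,1,\dots,\infty\}.$$
This measures how much the volume can still grow while the $i$-th projection stays nearly fixed. Note that $J+R_i$ is a function of $J_i$. Let $\iota(z)$ be the least index that maximizes $R_i(z)$. The next lemma controls all the other indices.

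\begin{lemma}\label{lem.plateau}
At every level $z$, we have $\sum_{i\ne\iota}R_i^{1/4}\le3n(1+D/n)^{1/4}$.
\end{lemma}
\begin{proof}
Order the values as $R_{(1)}\ge\dots\ge R_{(n)}$. Fix $k\ge2$ and an integer $1\le r\le R_{(k)}$. For each of the top $k$ indices $i$, choose $z_i<z$ with $J_i(z_i)=J_i(z)$ and $J(z_i)\ge J(z)+r$. Let $z'$ be the largest of these levels, and let $t=v(z')-v(z)\ge r-1$.

By monotonicity, $v_i(z')-v_i(z)\le1$ for these $k$ indices. Applying Lemma \ref{lem.geom}(a) to the others gives
$$0\le D(z')\le D(z)+k+(n-k)(t+\sqrt{2t})-(n-1)t.$$
Write $D=D(z)$ and $x=n/(k-1)\ge1$. Then
$$t\le x(1+D/n)+x\sqrt{2t}\le x(1+D/n)+x^2+t/2,$$
so $r\le t+1\le5x^2(1+D/n)$. Hence $R_{(k)}\le5(1+D/n)\,n^2/(k-1)^2$. Take fourth roots, and use $\sum_{k=2}^n(k-1)^{-1/2}\le2\sqrt n$ and $2\cdot5^{1/4}<3$.
\end{proof}

Now evaluate all these functions at $Z$. Put $\bar D=\E D$ and $\Lambda=\log(1+\bar D/n)$. The variables $J$ and $J_i$ are integrable, so their entropies are finite. We bound $I_D$ from below and $G$ from above in terms of the same quantity $\bar D+H(\iota,J_\iota)$.

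\emph{Step 1: a lower bound on $I_D$.} Given $J=j$, the vector $X$ lies in a set of volume at most $e^{j+1}$. Hence $h(X)\le\E v+H(J)+1$.

Let $A_{i,j}=\bigcup\{\Pi_iK_z:J_i(z)\le j\}$, which has volume at most $e^{j+1}$. Lemma \ref{lem.concave} gives $\PP(X_\no{i}\in A_{i,J_i-t}|Z)\le te^{1-t}$ for integers $t\ge1$. So $H(J_i|X_\no{i})=O(1)$ by Lemma \ref{lem.entropy}. Using \eqref{eq.chord},
$$h(X_\no{i})=\E\log\frac{|K_Z|}{\ell_i}+I(X_\no{i};Z)\ge\E v_i+H(J_i)-O(1).$$
Since $H(J_i)\ge H(J)-H(J|J_i)$, we conclude that
\begin{align}\label{eq.step1}
I_D\ge\bar D+H(J)-\sum_iH(J|J_i)-O(n).
\end{align}

Let $p_i=\PP(\iota=i)$. On the event $\{\iota\ne i\}$, the variable $R_i$ is finite, and $(J_i,R_i)$ determines $J$. Thus
$$H(J|J_i)\le\log2+p_iH(J|J_i,\iota=i)+(1-p_i)H(R_i|\iota\ne i).$$
The middle terms sum to $H(J|\iota,J_\iota)$. The weights $1-p_i$ sum to $n-1$. By Lemma \ref{lem.entropy}, Jensen's inequality and Lemma \ref{lem.plateau},
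\begin{align*}
\sum_i(1-p_i)H(R_i|\iota\ne i)\le5n+4(n-1)\log\Big(1+\frac1{n-1}\E\sum_{i\ne\iota}R_i^{1/4}\Big)\le(n-1)\Lambda+O(n).
\end{align*}
By Lemma \ref{lem.geom}(a), each $J_i$ takes at most four values once $J$ is given. Hence
$$H(J)-H(J|\iota,J_\iota)=H(\iota,J_\iota)-H(\iota,J_\iota|J)\ge H(\iota,J_\iota)-\log(4n).$$
Substituting these bounds into \eqref{eq.step1} gives
\begin{align}\label{eq.IDlow}
I_D\ge\bar D+H(\iota,J_\iota)-(n-1)\Lambda-O(n).
\end{align}

\emph{Step 2: the simulation scheme.} Write $\lambda_k=\lambda_k(K_Z)$, and define the integers
$$m_k=\lfloor\log\mu_{\iota k}(K_Z)\rfloor-J_\iota\quad(k\ne\iota),\qquad d=J_\iota-\sum_{k\ne\iota}m_k.$$
By Lemma \ref{lem.geom}(b), $\lambda_k/36\le e^{m_k}\le36\lambda_k$. Since $D=v_\iota-\sum_{k\ne\iota}\log\lambda_k$, it follows that $|d-D|\le4n$. Lemma \ref{lem.entropy}, applied to $d+4n$, gives $H(d)\le\Lambda+\log n+O(1)$.

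Among levels with a given value of $(\iota,J_\iota)$, all the $m_k$ are nonincreasing in $z$, so their sum determines each of them. Therefore $(\iota,J_\iota,d)$ determines $(m_k)_{k\ne\iota}$.

Apply Lemma \ref{lem.dyadic} to $K_Z$, with $s_k=e^{m_k}/(72n)$ for $k\ne\iota$ and $s_\iota=\lambda_\iota/(2n)$. Set
$$W=(\iota,J_\iota,d,T,\Pi_\iota B).$$
Given $(Z,B)$, the vector $X_\no{\iota}$ is uniform on the box $\Pi_\iota B$ and independent of $X_\iota$. The variable $W$ is a function of $(Z,B)$ that determines $\iota$ and $\Pi_\iota B$. Conditioning on $W$ alone therefore mixes only the law of $X_\iota$, and the coordinates remain independent given $W$.

Given $(\iota,J_\iota,d,T)$, the box $\Pi_\iota B$ is a cell of a fixed grid and is contained in $A_{\iota,J_\iota}$. Comparing volumes, it takes at most $e^{d+1}(72n\,2^T)^{n-1}$ values. Using $\E T\le2$ and $\E d\le\bar D+4n$, we obtain
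\begin{align}\label{eq.Gup}
G\le H(W)\le H(\iota,J_\iota)+\bar D+\Lambda+n\log n+O(n).
\end{align}

\emph{Step 3: conclusion.} Inequalities \eqref{eq.IDlow} and \eqref{eq.Gup} give
$$G\le I_D+n\Lambda+n\log n+O(n)=I_D+n\log(n+\bar D)+O(n).$$
Finally, $n\Lambda\le\bar D/2+n$, so \eqref{eq.IDlow} also implies $\bar D\le2I_D+O(n)$. This proves Theorem \ref{thm.quasi}. \qed

\end{document}
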